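\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Reflected Stochastic Volterra Equations]{Reflected Stochastic Volterra Equations with singular kernels. Well-posedness in closed convex domains and a counterexample}
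\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Stochastic Volterra Equations reflected in a closed convex domain of $\R^d$, for nonnegativity preserving kernels that blow up like $t^{H-1/2}$ with $0<H<1/2$. For bounded Lipschitz coefficients, we prove strong existence, pathwise uniqueness and the convergence of a projected Euler scheme, provided that the noise is transversal to the boundary. This extends Tanaka's theorem to the whole rough range, without any smoothness of the domain. The proof rests on the fact that the set of contact times has dimension at most $1/2$, whatever the value of $H$. Transversality is not needed in polyhedra, but it cannot be dropped in general. For every $H<1/2$, we give an equation with bounded Lipschitz coefficients, reflected in the cone of positive semidefinite $2\times2$ matrices, for which even uniqueness in law fails.
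\end{abstract}
\maketitle

\section{Introduction}

Stochastic Volterra Equations (SVE) with a kernel that is singular at the origin describe quantities having both memory and very irregular paths. Rough volatility~\cite{GJR,EER} is the best known application. Such quantities usually have to stay in a convex set: variances are nonnegative, covariance matrices are positive semidefinite, proportions lie in a simplex.

So far, these constraints have been obtained by stochastic invariance. Abi Jaber et al.\ treat the orthant in~\cite{AJLP} and the ball in~\cite{Poly}. Alfonsi~\cite{Alf} introduces nonnegativity preserving kernels and shows that they transfer the invariance of a closed convex set from Stochastic Differential Equations (SDE) to SVEs. Weak solutions are studied by Abi Jaber, Alfonsi and Szulda~\cite{AAS}. Invariance requires the noise to be tangent to the boundary. For singular kernels the conditions of~\cite{Alf} are stronger still, and it is noted there that they exclude a rough Wishart process. The recent covariance models of G\"unther and Overbeck~\cite{GO} use bounded kernels.

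For SDEs there is a second way to impose a constraint, namely reflection. Tanaka~\cite{Tan} proved that a reflected SDE with Lipschitz coefficients has a unique strong solution in any convex domain, see also~\cite{LS,Cepa}. We study the Volterra counterpart
\begin{equation}\label{RSVE}
X_t=x_0+\int_0^tG(t-s)\big[b(X_s)ds+\sigma(X_s)dW_s+dK_s\big],\qquad X_t\in\sC .
\end{equation}
Here $\sC\subset\R^d$ is closed and convex, and $G(t)$ is of order $t^{H-1/2}$ near zero. The process $K$ has finite variation and moves only when $X\in\partial\sC$, along an inward normal. It goes through the kernel as any other drift does.

Tanaka's proof applies It\^o's formula to the squared distance between two solutions. This is impossible here: the stochastic convolution is not a semimartingale, and the It\^o correction would contain the factor $G(0+)=+\infty$. We know of no earlier result on~\eqref{RSVE} with a singular kernel. The closest work is by Wang and Chakraborty~\cite{WC}, who solve a deterministic Volterra--Skorokhod problem on a half-line, for kernels that are finite at zero. Deterministic Volterra equations with monotone nonlinearities go back to~\cite{CN,Gri}. For the reflected stochastic heat equation~\cite{NP,XZ} and for reflected rough differential equations~\cite{DGHT}, uniqueness is proved in the scalar case. For the latter equations it can fail in dimension two, as shown by Gassiat~\cite{Gas}.

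Our results hold for all $H\in(0,1/2)$ and all $d$. First, the deterministic reflection problem has a unique solution for every continuous input (Theorem~\ref{thm_sko}). Second, Equation~\eqref{RSVE} with bounded Lipschitz coefficients has a unique strong solution as soon as
\begin{equation}\label{Tr}
\sigma(x)^\top n\neq0\quad\text{for every $x\in\partial\sC$ and every nonzero normal vector $n$ at $x$.}\tag{\bf Tr}
\end{equation}
This is our main result (Theorem~\ref{thm_main}). It covers elliptic noise in every convex domain, and the solution is the limit of an explicit scheme with values in~$\sC$. When $\sC$ is a polyhedron, \eqref{Tr} is not needed. Third, Tanaka's theorem in its unrestricted form is false for all our kernels: without~\eqref{Tr}, uniqueness in law can fail in the cone of positive semidefinite $2\times 2$ matrices (Theorem~\ref{thm_counter}). This differs from the pathwise nonuniqueness recently found in the rough Heston model~\cite{Neu,Hub}, where the diffusion coefficient is not Lipschitz and the law is unique.

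Let us explain what replaces It\^o's formula. To compare two solutions, one has to integrate the difference of the noises against the difference of the reflection terms, and to bound the result by a quantity that is quadratic in the distance between the solutions. These paths are too irregular for Young's inequality. However, the integral is carried by the contact times. A Gaussian shift shows that contacts at scale $\tau$ are not much more numerous than pushes of size about $\tau^{1/2}$, so that there are at most about $\tau^{-1/2}$ of them (Proposition~\ref{prop_contact}). Combined with an energy estimate, this makes the reflection map Lipschitz along solutions (Proposition~\ref{prop_lip}).

Section~\ref{Sec_sko} contains the deterministic results. Section~\ref{Sec_SVE} studies the contact times and proves the main theorem. Section~\ref{Sec_counter} presents the counterexample. Two standard estimates are proved in Appendix~\ref{App}.

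\section{The Skorokhod problem with a nonnegativity preserving kernel}\label{Sec_sko}

\subsection{Definition and first properties}

We fix $T>0$, $H\in(0,1/2)$ and $\alpha=H+1/2$. Throughout the paper, the kernel $G:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and satisfies the two following conditions.
\begin{enumerate}
\item[(G1)] There is a nonincreasing locally integrable function $r:(0,\infty)\to(0,\infty)$ such that $G*r=1$.
\item[(G2)] There are $c,C>0$ such that $ct^{\alpha-1}\le G(t)\le Ct^{\alpha-1}$ for $t\in(0,1]$.
\end{enumerate}
Condition (G1) says that the resolvent of the first kind is nonincreasing. This property characterizes the bounded continuous nonincreasing kernels that preserve nonnegativity~\cite[Section~2.3]{Alf}, and (G1) is its analogue for singular kernels. By~\cite[Theorem~5.5.4]{GLS}, every completely monotone kernel satisfying (G2) satisfies (G1). This includes $t^{H-1/2}e^{-\lambda t}$ for $\lambda\ge0$.

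We take $r$ right-continuous and set $G=r=0$ on $(-\infty,0]$. We define measures $\nu$ and $g$ on $(0,\infty]$ by $\nu((z,\infty])=r(z)$ and $g((z,\infty])=G(z)$. A path $f$ on $[0,T]$ is extended by $f(0)$ on $[-\infty,0]$. We write $\|f\|_{\infty,t}$ and $[f]_{\eta,t}$ for its supremum norm and its $\eta$-H\"older seminorm on $[0,t]$, and $\|f\|_{\eta,t}$ for their sum. The index $t$ is omitted when $t=T$. The constants $c,C>0$ may change from line to line.

\begin{lemma}\label{lem_ker}
\begin{enumerate}
\item We have $ct^{-\alpha}\le r(t)\le Ct^{-\alpha}$ on every bounded subinterval of $(0,\infty)$.
\item The Laplace transform of $G$ satisfies $\operatorname{Re}\hat G(1+i\xi)\ge c(1+|\xi|)^{-\alpha}$ for $\xi\in\R$.
\item Let $\eta\in(0,\alpha)$. Then $\int(z\wedge h)^{1-\alpha+\eta}g(dz)\le Ch^\eta$ for $h\le T$. If $\mu$ is a vector measure on $[0,T]$ such that $|\mu|([s,t])\le\Theta(t-s)^{1-\alpha+\eta}$ for all $s<t$, then $G*\mu$ is continuous on $\R$ and
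$$\int_{t-h}^tG(t-s)|\mu|(ds)\le C\Theta h^\eta,\qquad[G*\mu]_\eta\le C\Theta.$$
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{App}. From now on, $\sC\subset\R^d$ is a closed convex set with nonempty interior. It contains a closed ball, with centre $o$ and radius $\rho>0$. The inward normal cone at $x\in\sC$ is $\cN(x)=\{n:\la x'-x,n\ra\ge0\text{ for all }x'\in\sC\}$. Taking $x'$ in the ball gives
\begin{equation}\label{ball}
\la o-x,n\ra\ge\rho|n|,\qquad n\in\cN(x).
\end{equation}

\begin{definition}\label{def_sko}
An input is a continuous path $y:[0,T]\to\R^d$ with $y_0\in\sC$. A pair $(x,k)$ of continuous paths solves the Skorokhod problem for $y$ if $x$ takes values in $\sC$, $x_0=y_0$, $k$ has finite variation, $k_0=0$, and
\begin{enumerate}
\item $x_t=y_t+\int_0^tG(t-s)dk_s$ for a.e.\ $t$, or equivalently $k=r*(x-y)$;
\item $\int_0^T\la x'_t-x_t,dk_t\ra\ge0$ for every continuous $x':[0,T]\to\sC$.
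\end{enumerate}
\end{definition}

We denote by $|k|$ the variation measure of $k$. Testing (2) with $x'=x+\chi(a-x)$, for continuous $0\le\chi\le1$ and $a$ in a countable dense subset of $\sC$, shows that (2) means $dk/d|k|\in\cN(x_t)$ for $|k|$-a.e.\ $t$.

The next two lemmas are the consequences of (G1) that we need. The first one is a version for measures of a classical convexity inequality, see~\cite{Gri,Zac}.

\begin{lemma}\label{lem_chain}
Let $V$ be a continuous path with $V_0=0$ such that $\kappa=r*V$ has finite variation. Let $\varphi$ be convex and $\mathcal C^1$ on an open convex set containing the range of $V$. Then
\begin{align}
\big(r*(\varphi(V)-\varphi(0))\big)(t)&\le\int_0^t\la\nabla\varphi(V_s),d\kappa_s\ra&&\text{for all }t,\label{chain1}\\
\varphi(V_t)-\varphi(0)&\le\int_0^tG(t-s)\la\nabla\varphi(V_s),d\kappa_s\ra&&\text{for a.e. }t.\label{chain2}
\end{align}
\end{lemma}
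\begin{proof}
For a $\mathcal C^1$ function $f$ vanishing on $\R_-$, we have
$$Df(t):=(r*f)'(t)=\int(f(t)-f(t-z))\nu(dz),\qquad G*Df=f.$$
Let $V^\delta$ and $\kappa^\delta$ be the convolutions of $V$ and $\kappa$ with a smooth probability density supported in $(0,\delta)$. Then $DV^\delta=(\kappa^\delta)'$. Since $\nu\ge0$ and $\varphi$ is convex,
$$D(\varphi(V^\delta)-\varphi(0))\le\la\nabla\varphi(V^\delta),(\kappa^\delta)'\ra.$$
Integrating, or convolving with $G$, gives both inequalities for $V^\delta$. As $\delta\to0$, the paths $V^\delta$ and $\kappa^\delta$ converge uniformly, and the variation of $\kappa^\delta$ stays bounded. Thus \eqref{chain1} passes to the limit pointwise, and \eqref{chain2} in the sense of distributions.
\end{proof}

For $0\le s<t\le T$ and a continuous path $f$, we set
$$\cA_sf(t)=\int_s^tG(t-v)\int_{z>v-s}f(v-z)\,\nu(dz)\,dv.$$
This function is continuous on $(s,T]$, because the inner integral is bounded by $\|f\|_\infty r(v-s)$. Since $\cA_s1=1$ by (G1), $\cA_sf(t)$ is an average of the values of $f$ on $[0,s]$. It therefore belongs to $\sC$ when $f$ takes values in $\sC$.

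\begin{lemma}\label{lem_avg}
For $V$ and $\kappa$ as in Lemma~\ref{lem_chain}, we have $\int_s^tG(t-v)d\kappa_v=V_t-\cA_sV(t)$ for a.e.\ $t>s$. Moreover, $|f(t)-\cA_sf(t)|\le C[f]_\eta(t-s)^\eta$ for $\eta\in(0,\alpha)$.
\end{lemma}
\begin{proof}
Let $F(v)=\int_{z>v-s}V_{v-z}\,\nu(dz)$. By Fubini's theorem,
$$\int_s^tr(t-u)V_udu=\kappa_t-\kappa_s+\int_0^s(r(s-u)-r(t-u))V_udu=\kappa_t-\kappa_s+\int_s^tF(v)dv.$$
Convolving with $G$ on $[s,T]$ and differentiating gives the first claim. For the second one, let $h=t-s$ and distinguish the cases $z\le h$ and $z>h$. This gives
$$|f(t)-\cA_sf(t)|\le2[f]_\eta\Big(h^\eta+\int_0^hG(u)du\int_{z>h}(z\wedge T)^\eta\nu(dz)\Big).$$
The last integral equals $h^\eta r(h)+\eta\int_h^Tz^{\eta-1}r(z)dz\le Ch^{\eta-\alpha}$, while $\int_0^hG\le Ch^\alpha$.
\end{proof}

\subsection{Existence by a projection scheme}

For $h\in(0,T]$, let
$$r_j=\frac1h\int_{jh}^{(j+1)h}r(z)dz\quad(j\ge0),\qquad p_j=\frac{r_{j-1}-r_j}{r_0}\quad(j\ge1),\qquad p_\infty=1-\sum_{1\le j<\infty}p_j.$$
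These are the weights of the L1 discretization of fractional derivatives~\cite{LX}. By (G1), the $p_j$ form a probability distribution. We set $Pf(t)=\sum_{1\le j\le\infty}p_jf(t-jh)$ and denote by $\Pi$ the projection on $\sC$. For an input $y$, the path $x=\cS_h(y)$ is defined by $x=y_0$ on $\R_-$ and
\begin{equation}\label{scheme}
x_t=\Pi\big(y_t+P(x-y)(t)\big).
\end{equation}
This recursion is explicit and gives a continuous path in $\sC$. The values of $x$ on the grid $h\mathbb N$ only use those of $y$ on this grid.

\begin{theorem}\label{thm_sko}
For every input $y$, the Skorokhod problem has a unique solution $(x,k)$, and we write $x=\cS(y)$. The map $\cS$ is nonanticipative and continuous for the supremum norm. If $h_n\to0$ and the inputs $y^n$ converge uniformly to $y$, then $\cS_{h_n}(y^n)\to\cS(y)$ uniformly.

Besides, for $\eta\in(0,H)$ there are constants $C,q$, independent of $y$ and $h$, such that
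\begin{equation}\label{apriori}
\|\cS_h(y)\|_\infty+\|x\|_\eta+\sup_{s<t}\frac{|k|([s,t])}{(t-s)^{1-\alpha+\eta}}\le C(1+\|y\|_\eta)^q.
\end{equation}
When $\|y\|_\eta<\infty$, the equation $x=y+G*dk$ holds at every time.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} For two solutions with arbitrary inputs, condition (2) gives the inequality of measures
\begin{equation}\label{mono}
\la x-x',dk-dk'\ra\le0.
\end{equation}
If the inputs agree on $[0,t]$, we apply \eqref{chain2} on this interval with $V=x-x'$ and $\varphi=|\cdot|^2$. We get $x=x'$ on $[0,t]$, and then $k=k'$.

\emph{Bounds for the scheme.} Let $x=\cS_h(y)$, $V=x-y$ and $f=V-PV$. By~\eqref{scheme}, $f_t\in\cN(x_t)$. On functions vanishing at negative times, $I-P$ has the positive inverse $\cR=\sum_{n\ge0}P^n$. For such a function $\phi$, we have
\begin{equation}\label{discr}
r_0\int_0^t(I-P)\phi(s)ds=(r^h*\phi)(t),\qquad\text{where }r^h(z)=r_{\lfloor z/h\rfloor}.
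\end{equation}
On $[0,T]$ we have $(I-P)\mathbf 1_{\R_+}=r^h/r_0\ge r(2T)/r_0$, and thus $\cR\mathbf 1_{\R_+}\le Cr_0$.

Choose an $L$-Lipschitz path $\tilde y$ with $\tilde y_0=y_0$ and $\|y-\tilde y\|_\infty\le\rho/2$, and let $u=V+\tilde y-o$. By~\eqref{ball}, $\la u,f\ra\le-\rho|f|/2$. We also have $|\tilde y-P\tilde y|\le Lr_0^{-1}\int_0^Tr^h\le CL/r_0$. By convexity,
$$(I-P)(|u|^2-|u_0|^2)\le2\la u,u-Pu\ra\le-\rho|f|+CL\|u\|_\infty/r_0\quad\text{on }[0,T].$$
Applying $\cR$ gives $|u|^2+\rho\cR|f|\le|u_0|^2+CL\|u\|_\infty$, and hence
\begin{equation}\label{b1}
\|u\|_\infty^2+\big\|\cR|f|\big\|_\infty\le C(|y_0-o|+L)^2.
\end{equation}
By~\eqref{discr}, the path $k^h=r^h*V$ has derivative $r_0f$. Its total variation is $(r^h*\cR|f|)(T)$, which is at most $C\|\cR|f|\|_\infty$.

Let $\omega$ be the modulus of continuity of $y$. For $a>0$, we have $\la x_t-x_{t-a},f_t-f_{t-a}\ra\le0$. Therefore $(I-P)|V-V_{\cdot-a}|^2\le2\omega(a)(|f|+|f_{\cdot-a}|)$, and
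\begin{equation}\label{b2}
\|V-V_{\cdot-a}\|_\infty^2\le4\omega(a)\big\|\cR|f|\big\|_\infty.
\end{equation}

\emph{Existence and convergence.} Let $h_n\to0$ and $y^n\to y$. The inputs are equicontinuous, so the same $L$ can be used for all of them. By \eqref{b1} and \eqref{b2}, the paths $\cS_{h_n}(y^n)$ are relatively compact. Let $x$ be the limit of a subsequence. Since $r^h\to r$ in $L^1(0,T)$, the paths $k^{h_n}$ converge uniformly along it to $k=r*(x-y)$, with bounded variations. Condition (2) holds for each $n$ and passes to the limit. So $(x,k)$ is a solution, and the whole sequence converges by uniqueness. Choosing $h_n$ so small that $\|\cS_{h_n}(y^n)-\cS(y^n)\|_\infty\le1/n$ shows that $\cS$ is continuous.

\emph{Regularity.} We write $\Theta$ for any quantity of the form $C(1+\|y\|_\eta)^q$. A piecewise linear interpolation gives $L\le\Theta$. By \eqref{b1} and \eqref{b2}, we get $\|\cS_h(y)\|_\infty\le\Theta$, and $\|x\|_{\eta/2}\le\Theta$ for $x=\cS(y)$. Hence $x$ oscillates by at most $\rho/2$ on intervals of some length $h_0\ge1/\Theta$.

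Fix $s$ and let $V=x-y$. We define $w=V-\cA_sV$ on $(s,T]$ and $w=0$ on $[0,s]$. By Lemma~\ref{lem_avg}, $w$ is continuous and $w_t=\int_s^tG(t-v)dk_v$ a.e. Let $a_t=\int_s^tG(t-v)|k|(dv)$, which is finite a.e. Since $\cA_sx$ takes values in $\sC$, we have $\la x-\cA_sx,dk\ra\le0$ on $(s,T]$. Thus $\la w,dk\ra\le|y-\cA_sy|\,d|k|$, and \eqref{chain2} with Lemma~\ref{lem_avg} gives
$$|w_t|^2\le C[y]_\eta(t-s)^\eta a_t\quad\text{a.e.}$$
On $[s,s+h_0]$, \eqref{ball} gives $\la o-x_s,dk\ra\ge\frac\rho2d|k|$, so that $a_t\le\Theta|w_t|$ a.e. Combining both bounds, we get
$$G(t-s)|k|([s,t])\le a_t\le\Theta(t-s)^\eta\quad\text{for a.e. }t\in(s,s+h_0].$$
The bound on $|k|$ in~\eqref{apriori} follows by continuity and by subdividing longer intervals. Lemma~\ref{lem_ker}(3) gives the remaining claims.
\end{proof}

\subsection{Lipschitz estimates}

In this subsection, $(x,k)$ and $(x',k')$ are the solutions for two inputs $y$ and $y'$. We set
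$$Z=y-y',\qquad V=x-x'-Z,\qquad\kappa=k-k'=r*V.$$
For polyhedra, we adapt the method of Dupuis and Ishii~\cite{DI}, which uses a convex function that is flat in each normal direction on a slab.

\begin{prop}\label{prop_poly}
If $\sC$ is a polyhedron, then $\|x-x'\|_{\infty,t}\le C\|y-y'\|_{\infty,t}$ for $t\le T$, with a constant that depends only on $\sC$.
\end{prop}
\begin{proof}
Write $\sC=\bigcap_i\{z:\la z,n_i\ra\ge\beta_i\}$ with finitely many unit vectors $n_i$. Let $\mathcal L$ consist of $\R^d$ and of all intersections of the hyperplanes $n_i^\perp$. Let $\pi_L$ be the orthogonal projection on $L\in\mathcal L$, and let $\delta>0$ be a lower bound for the nonzero numbers $|\pi_Ln_i|$. We define
$$a_d=0,\qquad a_{j-1}=a_j+1+\delta^{-2}(2+\sqrt{a_j})^2,\qquad\psi(z)=\max_{L\in\mathcal L}\big(|\pi_Lz|^2+a_{\dim L}\big).$$
Suppose that $|\la z,n_i\ra|\le2$ and that the maximum is attained by $L$, of dimension $j$. Comparing with $\R^d$ gives $|z-\pi_Lz|^2\le a_j$, and so $|\la z,\pi_Ln_i\ra|\le2+\sqrt{a_j}$. If we had $\pi_Ln_i\ne0$, then $L'=L\cap n_i^\perp$ would have dimension $j-1$ and satisfy
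$$|\pi_Lz|^2-|\pi_{L'}z|^2=\frac{\la z,\pi_Ln_i\ra^2}{|\pi_Ln_i|^2}<a_{j-1}-a_j,$$
contradicting maximality. Hence $\pi_Ln_i=0$, and $z$ minimizes $\psi$ on the line $z+\R n_i$.

Let $\varphi$ be the convolution of $\psi$ with a smooth even probability density supported in the unit ball. It is convex and $\varphi(z)\ge|z|^2$. When $|\la z,n_i\ra|\le1$, $z$ minimizes $\varphi$ on $z+\R n_i$. By convexity, $\la\nabla\varphi(z),n_i\ra$ is thus nonpositive when $\la z,n_i\ra\le1$, and nonnegative when $\la z,n_i\ra\ge-1$.

Let $\lambda>\|Z\|_{\infty,t}$ and $s\le t$. The cone $\cN(x_s)$ is generated by the $n_i$ such that $\la x_s,n_i\ra=\beta_i$. For these, we have $\la V_s,n_i\ra\le\lambda$. Therefore $\la\nabla\varphi(V/\lambda),dk\ra\le0$ on $[0,t]$, and in the same way $\la\nabla\varphi(V/\lambda),dk'\ra\ge0$. By~\eqref{chain2}, $|V/\lambda|^2\le\varphi(V/\lambda)\le\varphi(0)$ on $[0,t]$.
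\end{proof}

For a general convex set, we use instead the sparsity of the contact times. For a closed set $\Gamma\subset[0,T]$ and $\varepsilon\in(0,1/2)$, let
\begin{equation}\label{def_Lambda}
\Lambda^\varepsilon_t(\Gamma)=\sup_{\substack{0\le a<b\le t\\0<\tau\le b-a}}\frac{\operatorname{Leb}\{s\in[a,b-\tau]:[s,s+\tau]\cap\Gamma\ne\emptyset\}}{(b-a)^{1/2}\,\tau^{1/2-\varepsilon}},\qquad\Lambda^\varepsilon_0(\Gamma)=0.
\end{equation}
This quantity is subadditive in $\Gamma$ and depends only on $\Gamma\cap[0,t]$. It is nondecreasing and left-continuous in~$t$.

\begin{prop}\label{prop_lip}
Let $\varepsilon=H^2/4$ and $\eta=H-\varepsilon$. Assume that $y$ and $y'$ are $\eta$-H\"older continuous, and let $\Gamma=\{s:x_s\in\partial\sC\text{ or }x'_s\in\partial\sC\}$. Then
$$\|x-x'\|_{\infty,t}\le C\big(1+\Lambda^\varepsilon_t(\Gamma)\big)\|y-y'\|_{\eta,t},\qquad t\le T,$$
where $C$ depends only on $G$ and $T$.
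\end{prop}
\begin{proof}
We fix $t$, stop $\kappa$ at time $t$, and assume that $\Lambda=1+\Lambda_t^\varepsilon(\Gamma)$ is finite. We write $\Delta_\tau\kappa(s)=\kappa_{s+\tau}-\kappa_s$ and introduce the energy $\cE=\int_0^te^{-2s}\la V_s,d\kappa_s\ra$.

\emph{Step 1: the increments of $\kappa$.} Let $\mu(ds)=e^{-s}d\kappa_s$ and $G_1(s)=e^{-s}G(s)$. Then $\cE=\int\la G_1*\mu,d\mu\ra$, and $G_1*\mu$ is continuous by~\eqref{apriori} and Lemma~\ref{lem_ker}(3). We mollify $\mu$ and use Plancherel's identity, Lemma~\ref{lem_ker}(2) and Fatou's lemma. This gives
$$\cE\ge c\int_\R(1+|\xi|)^{-\alpha}|\hat\mu(\xi)|^2d\xi\ge c\int_\R(1+|\xi|)^{-\alpha}|\widehat{d\kappa}(\xi)|^2d\xi.$$
The second inequality holds because multiplication by a test function equal to $e^s$ on $[0,T]$ is bounded on the Sobolev space of order $-\alpha/2$. In particular $\cE\ge0$, and we can define the finite number
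$$Q=\|V\|_{\infty,t}+\sqrt\cE.$$
For $\tau\le T$, we have $\tau^2\wedge\xi^{-2}\le C\tau^{2-\alpha}(1+|\xi|)^{-\alpha}$, and thus $\|\Delta_\tau\kappa\|_{L^2(\R)}^2\le CQ^2\tau^{2-\alpha}$. On the other hand, $\kappa=r*V$ on $[0,t]$ with $r$ nonincreasing, which gives
\begin{equation}\label{supk}
|\Delta_\tau\kappa|\le2\|V\|_{\infty,t}\int_0^\tau r(z)dz\le CQ\tau^{1-\alpha}.
\end{equation}
Interpolating between $L^2$ and $L^\infty$, we obtain
\begin{equation}\label{Lq}
\|\Delta_\tau\kappa\|_{L^{1/H}(\R)}\le CQ\,\tau^{(1-\alpha)(1-H)+H}.
\end{equation}

\emph{Step 2: an inequality of Young type.} We claim that, for $0\le a<b\le t$ and any $\eta$-H\"older path~$f$,
\begin{equation}\label{young}
\Big|\int_a^b\la f_s-f_b,d\kappa_s\ra\Big|\le C\Lambda Q[f]_{\eta,t}(b-a)^{1-\alpha+H/2}.
\end{equation}
For $s\in\R$, let $\bar f_s=f_{(s\vee a)\wedge b}-f_b$ and $\bar\kappa_s=\kappa_{(s\vee a)\wedge b}$. We set $J_\tau=\tau^{-1}\int_\R\la\bar f_s,\Delta_\tau\bar\kappa(s)\ra ds$. As $\tau\to0$, $J_\tau$ tends to the integral in~\eqref{young}. We have $|\bar f|\le[f]_{\eta,t}(b-a)^\eta$ and
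$$J_\tau-J_{2\tau}=\frac1{2\tau}\int_\R\la\bar f_s-\bar f_{s-\tau},\Delta_\tau\bar\kappa(s)\ra ds.$$
With $\tau_j=2^{-j}(b-a)$, the left-hand side of~\eqref{young} is therefore at most
\begin{equation}\label{series}
[f]_{\eta,t}\sum_{j\ge0}\tau_j^{\eta-1}\|\Delta_{\tau_j}\bar\kappa\|_{L^1(\R)}.
\end{equation}
Let $\tau\le b-a$. The function $\Delta_\tau\bar\kappa$ is supported in $[a-\tau,b]$. On $[a-\tau,a]\cup[b-\tau,b]$ we bound it by~\eqref{supk}. On $[a,b-\tau]$ it equals $\Delta_\tau\kappa$, and it vanishes at $s$ unless $[s,s+\tau]$ meets $\Gamma$. There we use H\"older's inequality with \eqref{def_Lambda} and \eqref{Lq}. Since $1-\alpha=1/2-H$, we get
$$\tau^{\eta-1}\|\Delta_\tau\bar\kappa\|_{L^1(\R)}\le CQ\tau^{1-\alpha+\eta}+C\Lambda Q(b-a)^{(1-H)/2}\tau^{\eta-(1-H)(H+\varepsilon)}.$$
The last exponent is at least $H^2-2\varepsilon>0$, so the series~\eqref{series} converges geometrically. Since $(1-H)/2=1-\alpha+H/2$ and $\eta\ge H/2$, this proves~\eqref{young}.

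\emph{Step 3: conclusion.} By~\eqref{mono}, $\la V,d\kappa\ra\le-\la Z,d\kappa\ra$. Using \eqref{chain2} and Fubini's theorem, we get for a.e.\ $u\le t$
$$\tfrac12|V_u|^2\le-\int_0^uG(u-s)\la Z_s,d\kappa_s\ra=-\la Z_u,V_u\ra-\int g(dz)\int_{(u-z)^+}^u\la Z_s-Z_u,d\kappa_s\ra.$$
By \eqref{young} and Lemma~\ref{lem_ker}(3), the right-hand side is at most $C\Lambda Q\|Z\|_{\eta,t}$. Next, $\cE\le-\int_0^t\la e^{-2s}Z_s,d\kappa_s\ra$. This has the same bound, by \eqref{supk} and by \eqref{young} with $f_s=e^{-2s}Z_s$. Hence $Q^2\le C\Lambda Q\|Z\|_{\eta,t}$. Since $\|x-x'\|_{\infty,t}\le\|Z\|_{\infty,t}+Q$, the result follows.
\end{proof}

\section{Reflected Stochastic Volterra Equations in a closed convex domain}\label{Sec_SVE}

\subsection{Existence, uniqueness and approximation}

Let $x_0\in\sC$, and let $b:\sC\to\R^d$ and $\sigma:\sC\to\R^{d\times m}$ be continuous. Consider an $m$-dimensional Brownian motion $W$ for a filtration $(\cF_t)$ satisfying the usual conditions. An adapted pair $(X,K)$ is a solution of~\eqref{RSVE} if it solves almost surely the Skorokhod problem for the input
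\begin{equation}\label{def_Y}
Y_t=x_0+\int_0^tG(t-s)[b(X_s)ds+\sigma(X_s)dW_s].
\end{equation}
The solution is strong if it is adapted to the augmented filtration of $W$. The next lemma is proved in Appendix~\ref{App}. Together with a localization, it shows that $Y$ is H\"older continuous of any order $\eta<H$. Thus \eqref{RSVE} holds at all times.

\begin{lemma}\label{lem_mom}
Let $\eta\in(0,H)$ and $p>2/(H-\eta)$. Let $Z_t=\int_0^tG(t-s)[b_sds+\sigma_sdW_s]$, with progressively measurable integrands in $L^p([0,T]\times\Omega)$. Then $Z$ has a continuous version, and
$$\E\big[\|Z\|_{\eta,t}^p\big]\le C\int_0^t\E\big[|b_s|^p+|\sigma_s|^p\big]ds,\qquad t\le T.$$
\end{lemma}

For $N\ge1$, let $h=T/N$ and $\underline s=h\lfloor s/h\rfloor$. The projected Euler scheme is
\begin{equation}\label{euler}
X^N=\cS_h(Y^N),\qquad Y^N_t=x_0+\int_0^tG(t-s)\big[b(X^N_{\underline s})ds+\sigma(X^N_{\underline s})dW_s\big].
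\end{equation}
It is explicit, adapted to the filtration of $W$, and takes values in $\sC$.

\begin{theorem}\label{thm_main}
Let $G$ satisfy {\rm(G1)} and {\rm(G2)} with $H\in(0,1/2)$, and let $\sC\subset\R^d$ be closed and convex with nonempty interior.
\begin{enumerate}
\item If $b$ and $\sigma$ are bounded and continuous, then \eqref{RSVE} has a weak solution.
\item Assume that $b$ and $\sigma$ are locally Lipschitz, and that either \eqref{Tr} holds or $\sC$ is a polyhedron. Then pathwise uniqueness holds for~\eqref{RSVE}.
\item Under the assumptions of both {\rm(1)} and {\rm(2)}, Equation~\eqref{RSVE} has a unique strong solution, and $\E[\|X^N-X\|_\infty^p]\to0$ for all $p\ge1$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection~\ref{Sub_proof}. Its probabilistic ingredient is a bound on the set of contact times, to which we now turn.

\subsection{The set of contact times}

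\begin{prop}\label{prop_contact}
Assume that $b$ and $\sigma$ are locally Lipschitz and that \eqref{Tr} holds. Let $(X,K)$ be a solution of~\eqref{RSVE} and $\Gamma=\{t\in[0,T]:X_t\in\partial\sC\}$. Then $\Lambda^\varepsilon_T(\Gamma)<\infty$ almost surely, for every $\varepsilon\in(0,1/2)$.
\end{prop}
\begin{proof}
Let $R>|x_0|$ and $T_R=\inf\{t:|X_t|\ge R\}\wedge T$. It suffices to prove that $\Lambda^\varepsilon_{T_R}(\Gamma)<\infty$. We replace the integrands in~\eqref{def_Y} by $b_s=b(X_{s\wedge T_R})$ and $\sigma_s=\sigma(X_{s\wedge T_R})$, and $(X,K)$ by the solution of the corresponding Skorokhod problem. This changes nothing on $[0,T_R]$. By Lemma~\ref{lem_mom} and~\eqref{apriori}, for every $\eta<H$ the variable
$$\Theta=1+[X]_\eta+\sup_{s<t}\frac{|K|([s,t])}{(t-s)^{1-\alpha+\eta}}$$
then has finite moments of all orders. We set $\gamma=\varepsilon/2$ and choose $\eta<H$ such that
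$$H-\eta<\gamma,\qquad\eta(1+\gamma)>H+\gamma H/2.$$

\emph{Step 1: an outward direction for the noise.} We claim that there are $\rho_1,c_1>0$ and a Borel map $v$ into the unit ball of $\R^m$ such that
\begin{equation}\label{outward}
\la\sigma(x)v(x),n\ra\le-c_1
\end{equation}
whenever $x\in\sC$, $|x|\le R$, $z\in\partial\sC$, $|z-x|\le\rho_1$, and $n\in\cN(z)$ is a unit vector.

Let $x\in\partial\sC$. The convex hull of the unit normals at $x$ is compact. By~\eqref{ball}, it is contained in $\cN(x)\setminus\{0\}$. By~\eqref{Tr}, its image under $\sigma(x)^\top$ is a compact convex set that avoids the origin. Hence there is a unit vector $v$ such that $\la\sigma(x)v,n\ra<0$ for all unit normals $n$ at $x$. Since $\sigma$ is continuous and $\cN$ has a closed graph, the same $v$ gives a negative upper bound for all pairs of points near $x$. Near an interior point there is nothing to check. A finite covering proves the claim.

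\emph{Step 2: a Gaussian approximation.} For $j\ge1$ and $0\le i\le2^j-2$, let
$$\tau=T2^{-j},\qquad\delta=\tau^{H+\gamma H/2},\qquad s_i=i\tau,\qquad I_i=[s_{i+1},s_{i+2}],\qquad\hat I_i=[s_i,s_{i+2}].$$
For $t\in\hat I_i$, we define
$$U^i_t=x_0+\int_0^{s_i}G(t-u)[b_udu+\sigma_udW_u+dK_u]+\sigma_{s_i}\int_{s_i}^tG(t-u)dW_u.$$
Given $\cF_{s_i}$, this is a continuous Gaussian process. We have
$$X_t-U^i_t=\int_{s_i}^tG(t-u)[b_udu+(\sigma_u-\sigma_{s_i})dW_u]+\int_{s_i}^tG(t-u)dK_u.$$
The drift term is at most $C\tau^\alpha$, and $|\sigma_u-\sigma_{s_i}|\le C\Theta\tau^\eta$. By Lemma~\ref{lem_mom}, the supremum over $\hat I_i$ of the first integral has $L^p$ norm at most $C_p\tau^{2\eta}$, for every $p$. Since $2\eta>H+\gamma H/2$, the Borel--Cantelli lemma shows that almost surely, for $j$ large enough, this supremum is at most $\delta$ for all $i$.

We call $i$ \emph{heavy} if $|K|(\hat I_i)>\tau^{1/2+\gamma}$, and \emph{light} otherwise. For a light index, we split the second integral at $t-\tau^{1+\gamma}$ and use Lemma~\ref{lem_ker}(3). This bounds it by
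$$C\Theta\tau^{\eta(1+\gamma)}+G(\tau^{1+\gamma})\tau^{1/2+\gamma}\le C\Theta\tau^{\eta(1+\gamma)}+C\tau^{H+\alpha\gamma}=o(\delta).$$
Thus, almost surely and for $j$ large enough,
\begin{equation}\label{light}
\sup_{\hat I_i}|X-U^i|\le2\delta\quad\text{for every light index }i.
\end{equation}

\emph{Step 3: touching the boundary and crossing it.} We consider the following events of $\cF_{s_{i+2}}$:
\begin{align*}
A_i&=\{s_i<T_R\}\cap\{\exists t\in I_i,\ \exists z\in\partial\sC:\ |z-X_{s_i}|\le\rho_1,\ |U^i_t-z|\le2\delta\},\\
B_i&=\{\exists t\in I_i:\ \operatorname{dist}(U^i_t,\sC)>2\delta\}.
\end{align*}
We claim that, for $j$ larger than a deterministic constant,
\begin{equation}\label{shift}
\P(A_i|\cF_{s_i})\le2\,\P(B_i|\cF_{s_i})+\tau.
\end{equation}
We work conditionally on $\cF_{s_i}$, on the event $\{s_i<T_R\}$. Let $v=v(X_{s_i})$ and $a=5\delta/(c_1\int_0^\tau G)$. Adding the constant drift $av$ to $W$ on $\hat I_i$ changes $U^i_t$ into
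$$\tilde U_t=U^i_t+a\,\sigma(X_{s_i})v\int_0^{t-s_i}G(u)du.$$
Let $t$ and $z$ be as in $A_i$, and let $n$ be a unit normal at $z$. By~\eqref{outward}, $\la\tilde U_t-z,n\ra\le2\delta-5\delta$, and so $\operatorname{dist}(\tilde U_t,\sC)\ge3\delta$. The Cameron--Martin formula then gives
$$\P(A_i|\cF_{s_i})\le\E[\mathcal D\mathbf 1_{B_i}|\cF_{s_i}]\le2\,\P(B_i|\cF_{s_i})+\E[\mathcal D\mathbf 1_{\mathcal D>2}|\cF_{s_i}],$$
where $\mathcal D=\exp(a\la v,W_{s_{i+2}}-W_{s_i}\ra-a^2|v|^2\tau)$. The last term is the probability that a normal variable with mean $a^2|v|^2\tau$ and variance $2a^2|v|^2\tau$ exceeds $\log2$. Since $a^2\tau\le C\tau^{\gamma H}$, it is at most $\tau$ for large $j$. This proves~\eqref{shift}.

\emph{Step 4: counting.} By~\eqref{shift}, the variable $\xi_i=1+\frac14\mathbf 1_{A_i}-\frac12\mathbf 1_{B_i}$ satisfies $\E[\xi_i|\cF_{s_i}]\le1+\tau$. Take a block $\mathcal J$ of consecutive indices. The product of the $\xi_i$ over the even indices of $\mathcal J$ has expectation at most $e^T$, and so has the product over the odd ones. There are at most $4^j$ blocks. By Markov's inequality and the Borel--Cantelli lemma, almost surely all these products are at most $8^j$ for large $j$. Since $\xi_i\ge(5/4)^{\mathbf 1_{A_i}}2^{-\mathbf 1_{B_i}}$, we get
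\begin{equation}\label{count}
\sum_{i\in\mathcal J}\mathbf 1_{A_i}\le C\Big(j+\sum_{i\in\mathcal J}\mathbf 1_{B_i}\Big)\quad\text{for every block }\mathcal J.
\end{equation}
Let $j$ be so large that \eqref{light} and \eqref{count} hold and that $\Theta(2\tau)^\eta\le\rho_1$. If $i$ is light, then $B_i$ does not occur, because $X$ stays in $\sC$. If moreover $I_i$ meets $\Gamma\cap[0,T_R]$, then $A_i$ occurs. Finally, a block of $l$ indices contains at most
$$2\Theta((l+1)\tau)^{1-\alpha+\eta}\,\tau^{-1/2-\gamma}\le C\Theta\,l^{1/2}\tau^{-\varepsilon}$$
heavy ones. By~\eqref{count}, among any $l$ consecutive intervals of the grid, at most $\Theta'l^{1/2}\tau^{-\varepsilon}$ meet $\Gamma\cap[0,T_R]$, where $\Theta'$ is a finite random variable. Enlarging $\Theta'$ takes care of the interval $[0,\tau]$ and of the finitely many remaining values of $j$.

Now let $0\le a<b\le T_R$ and $0<\tau'\le b-a$, and choose $j$ with $\tau'\le\tau<2\tau'$. The set of $s\in[a,b-\tau']$ such that $[s,s+\tau']$ meets $\Gamma$ has measure at most $2\tau\Theta'((b-a)/\tau+2)^{1/2}\tau^{-\varepsilon}$. This gives $\Lambda^\varepsilon_{T_R}(\Gamma)\le C\Theta'$.
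\end{proof}

The exponent $1/2$ cannot be improved. It is the same as for reflected Brownian motion, whereas the zero set of a fractional Brownian motion has dimension $1-H$.

\begin{corollary}
Under the assumptions of Proposition~\ref{prop_contact}, the set $\Gamma$ has Hausdorff and box dimensions $1/2$, almost surely on the event $\{K\not\equiv0\}$.
\end{corollary}
\begin{proof}
Step~4 shows that the upper box dimension is at most $1/2$. The measure $|K|$ is carried by $\Gamma$ and satisfies~\eqref{apriori} with exponents $1-\alpha+\eta$ arbitrarily close to $1/2$. The mass distribution principle gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{Sub_proof}

We start with (2). Let $(X,K)$ and $(X',K')$ be two solutions with the same Brownian motion, and let $Y,Y'$ be their inputs. We take $\varepsilon$ and $\eta$ as in Proposition~\ref{prop_lip}. If $\sC$ is a polyhedron, we set $\Lambda_t=0$. Otherwise, we set $\Lambda_t=\Lambda_t^\varepsilon(\Gamma)$, where $\Gamma$ is the union of the two contact sets. The process $\Lambda_t+\|X\|_{\infty,t}+\|X'\|_{\infty,t}$ is adapted, nondecreasing and left-continuous. It is finite by Proposition~\ref{prop_contact}. For $n>2|x_0|$, let
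$$S_n=\inf\{t:\Lambda_t+\|X\|_{\infty,t}+\|X'\|_{\infty,t}>n\}\wedge T.$$
This is a stopping time, and $\Lambda_{S_n}\le n$ by left-continuity. Proposition~\ref{prop_poly} or Proposition~\ref{prop_lip} gives
$$\|X-X'\|_{\infty,t\wedge S_n}\le C(1+n)\|Y-Y'\|_{\eta,t\wedge S_n}.$$
We apply Lemma~\ref{lem_mom} to the integrands of $Y-Y'$ multiplied by $\mathbf 1_{s\le S_n}$. For $p$ large, we get
$$\E\big[\|X-X'\|^p_{\infty,t\wedge S_n}\big]\le C_n\int_0^t\E\big[\|X-X'\|^p_{\infty,s\wedge S_n}\big]ds.$$
By Gronwall's lemma, $X=X'$ on $[0,S_n]$. Almost surely $S_n=T$ for large $n$, so that $X=X'$. Then $K=r*(X-Y)=K'$.

We turn to (1). By Lemma~\ref{lem_mom}, the variables $\|Y^N\|_\eta$ are bounded in every $L^p$, and so $(Y^N)$ is tight. Take two sequences $N_l,N'_l\to\infty$. After extraction and a change of probability space, we may assume that $(Y^{N_l},Y^{N'_l},W)$ converges uniformly, almost surely, to some $(Y,Y',W)$. The limit $W$ is a Brownian motion for the augmented filtration of this triple, since the independence of its increments from the past is preserved in the limit. By Theorem~\ref{thm_sko}, $X^{N_l}\to X=\cS(Y)$ and $X^{N'_l}\to X'=\cS(Y')$ uniformly.

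By the stochastic Fubini theorem, \eqref{def_Y} is equivalent to
\begin{equation}\label{semimart}
\big(r*(Y-x_0)\big)(t)=\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dW_s,
\end{equation}
and the second equation of~\eqref{euler} can be rewritten in the same way. It\^o integrals converge in probability when the adapted c\`adl\`ag integrands and the Brownian motions converge uniformly in probability~\cite[Theorem~2.2]{KP}. Hence \eqref{semimart} holds for $(X,Y)$ and for $(X',Y')$. This proves~(1).

Under the assumptions of (3), we get $X=X'$ by (2). We now use the criterion of Gy\"ongy and Krylov~\cite[Lemma~1.1]{GK}: random variables in a Polish space converge in probability if every pair of subsequences has a further subsequence that converges jointly in law to a limit carried by the diagonal. Thus $X^N$ converges in probability on the original space. By~\eqref{apriori}, it converges in every $L^p$. The limit $X$ is adapted to the filtration of $W$. By Lemma~\ref{lem_mom}, $Y^N$ converges to the process $Y$ of~\eqref{def_Y}, and Theorem~\ref{thm_sko} gives $X=\cS(Y)$.\qed

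\begin{corollary}\label{cor_cone}
If $\sC$ is a cone or a polyhedron, the existence statements of Theorem~\ref{thm_main} remain true when $b$ and $\sigma$ have linear growth instead of being bounded.
\end{corollary}
\begin{proof}
We first check that $\|\cS(y)\|_{\infty,t}\le C(1+\|y\|_{\infty,t})$. For a polyhedron, this follows from Proposition~\ref{prop_poly} with $y'\equiv o$. For a cone, we have $\la x,dk\ra=0$ and $\la o,dk\ra\ge\rho\,d|k|$. So \eqref{chain2} gives, for $V=x-y$ and a.e.\ $t$,
$$|V_t|^2\le2\|y\|_{\infty,t}\int_0^tG(t-s)|k|(ds)\le\frac2\rho\|y\|_{\infty,t}\la o,V_t\ra,$$
which proves the bound. We now multiply $b$ and $\sigma$ by $1\wedge(R/|x|)$. This makes them bounded, and preserves \eqref{Tr} and the local Lipschitz property. By Lemma~\ref{lem_mom} and Gronwall's lemma, the inputs $Y^R$ of the corresponding solutions satisfy $\sup_R\E[\|Y^R\|^p_\eta]<\infty$. We let $R\to\infty$ exactly as we let $N\to\infty$ above, using the continuity of $\cS$.
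\end{proof}

\begin{example}
Let $\sC$ be the cone of positive semidefinite matrices, in the space of symmetric matrices of a given size. Let $B$ be a matrix Brownian motion, $b$ an affine map, $a$ an invertible matrix and $\lambda\ge0$. By Corollary~\ref{cor_cone}, the equation
$$X_t=x_0+\int_0^tG(t-s)\Big[b(X_s)ds+\sqrt{X_s+\lambda I}\,dB_s\,a+a^\top dB_s^\top\sqrt{X_s+\lambda I}+dK_s\Big]$$
has a weak solution for every $H\in(0,1/2)$. For $\lambda=0$, this is a reflected rough Wishart process. For $\lambda>0$, the coefficients are locally Lipschitz and $\sigma(x)^\top n=2\sqrt{x+\lambda I}\,n\,a^\top$ is nonzero when $n\neq0$. The solution is then strong and unique.
\end{example}

\section{Failure of uniqueness in the cone of positive semidefinite matrices}\label{Sec_counter}

In this section, $d=3$, $W$ is one-dimensional, and $(e_1,e_2,e_3)$ is the canonical basis. We take
\begin{equation}\label{data}
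\sC=\{x\in\R^3:x^1\ge0,\ x^3\ge0,\ (x^2)^2\le2x^1x^3\},\qquad b(x)=-e_3,\qquad\sigma(x)=(x^1\wedge1)\,e_2.
\end{equation}
The map $x\mapsto\left(\begin{smallmatrix}x^1&x^2/\sqrt2\\x^2/\sqrt2&x^3\end{smallmatrix}\right)$ is an isometry from $\sC$ onto the positive semidefinite $2\times2$ matrices. This cone is self-dual, so that $\cN(x)=\{n\in\sC:\la n,x\ra=0\}$. In particular $\cN(0)=\sC$, and
\begin{equation}\label{normal}
\cN(x)=\R_+(x^3,-x^2,x^1),\qquad x\in\partial\sC\setminus\{0\}.
\end{equation}
The coefficients are bounded and Lipschitz. Condition~\eqref{Tr} fails only on the half-lines $\R_+e_1$ and $\R_+e_3$.

\begin{theorem}\label{thm_counter}
Let $G$ be any kernel satisfying {\rm(G1)} and {\rm(G2)} with $H\in(0,1/2)$. Equation~\eqref{RSVE} with the data~\eqref{data} and $x_0=0$ has the solution $X\equiv0$, $K_t=te_3$. It also has a weak solution such that $\P(X^1_T>0)\ge1/2$. Thus uniqueness in law and pathwise uniqueness both fail.
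\end{theorem}

Before the proof, here is a heuristic description of the mechanism. The drift presses $X$ against the boundary, which confines $X^2$ on the time scale $(X^1)^{1/\alpha}$. The slope $X^2/X^1$ is then of order $(X^1)^{H/\alpha}$. By~\eqref{normal}, the reflection pushes $X^1$ at a rate comparable to the square of this slope. Since $2H/\alpha<1$ exactly when $H<1/2$, this acts as a non-Lipschitz drift that lets $X^1$ leave zero.

\begin{proof}
The pair $(0,te_3)$ is a solution on any probability space, since $e_3\in\cN(0)$. For $n\ge1$, let $\varepsilon=2^{-n}$ and let $(X,K)$ be a weak solution starting from $\varepsilon e_1$. We prove a lower bound on $X^1_T$ that is uniform in $n$. No constant below depends on $n$. By~\eqref{apriori} and Lemma~\ref{lem_mom}, we have $\E[|K|([0,T])]\le C$.

\emph{Step 1: pathwise estimates.} All normals belong to $\sC$. Hence $K^1$ and $K^3$ are nondecreasing, and the Cauchy--Schwarz inequality gives
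\begin{equation}\label{c1}
|K^2|([0,t])\le(2K^1_tK^3_t)^{1/2}.
\end{equation}
Let $L_t=\varepsilon+K^1_t$ and $c_2=1\wedge G(T)$. From $X^1=\varepsilon+G*dK^1$ and $G\in L^2(0,T)$, we get
\begin{equation}\label{c2}
X^1_t\ge\varepsilon\vee c_2L_t,\qquad\|X^1\|_{L^2(0,t)}\le CL_t.
\end{equation}
In particular $X$ never vanishes, and \eqref{normal} gives $dK^1=(X^3/X^1)dK^3$.

We apply~\eqref{chain1} to $V=(X^1-\varepsilon,X^3)$ and $\kappa_t=(K^1_t,K^3_t-t)$, with $\varphi(u,w)=w^2/(2(\varepsilon+u))$. This function is convex and nonnegative on $\{u>-\varepsilon\}$, and $\varphi(0)=0$. We obtain
$$0\le\int_0^t\frac{X^3_s}{X^1_s}(dK^3_s-ds)-\frac12\int_0^t\Big(\frac{X^3_s}{X^1_s}\Big)^2dK^1_s\le K^1_t-\int_0^t\frac{X^3_s}{X^1_s}ds.$$
Since $(X^2/X^1)^2\le2X^3/X^1$, this gives $\|X^2/X^1\|_{L^2(0,t)}^2\le2L_t$. With~\eqref{c2}, we deduce
\begin{equation}\label{c3}
\int_0^t|X^2_s|ds\le CL_t^{3/2}.
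\end{equation}

\emph{Step 2: the process $L$ doubles quickly.} Let $\beta=(1-\alpha)/(4\alpha)$, which lies in $(0,1/4)$, and let $\theta_\ell=\inf\{t\in[0,T]:L_t\ge\ell\}$ with $\inf\emptyset=+\infty$. Fix $\ell_0\le1$ such that $2\ell^{1/\alpha}\le\ell^\beta\le T/2$ for all $\ell\le\ell_0$. We claim that
\begin{equation}\label{double}
\P(F_\ell)\le C\ell^\beta\quad\text{for }\varepsilon\le\ell\le\ell_0,\qquad\text{where }F_\ell=\{\theta_\ell\le T/2,\ \theta_{2\ell}>\theta_\ell+\ell^\beta\}.
\end{equation}
Let $S=\theta_{2\ell}\wedge T$ and $\tau=\ell^{1/\alpha}$, and consider the martingale $M_t=\int_0^{t\wedge S}(X^1_s\wedge1)dW_s$. We estimate in two ways the quantity
$$J=\int_0^T\E\big[|M_{s+\tau}-M_s|\big]ds.$$

On $[0,S]$, we have $L\le2\ell$ and, by~\eqref{semimart}, $M=r*X^2-K^2$. Since $\|r(\cdot+\tau)-r\|_{L^1(\R)}\le2\int_0^\tau r\le C\tau^{1-\alpha}$, we get
$$\int_0^T|M_{s+\tau}-M_s|ds\le C\tau^{1-\alpha}\int_0^S|X^2_s|ds+\tau|K^2|([0,S])+2\tau\|M\|_\infty.$$
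The last term accounts for $s\in[S-\tau,S]$. Doob's inequality and~\eqref{c2} give $\E[\|M\|_\infty]\le C\ell$. Using \eqref{c1} and \eqref{c3}, we obtain
\begin{equation}\label{upper}
J\le C\big(\tau^{1-\alpha}\ell^{3/2}+\tau\ell^{1/2}\big)\le C\tau\ell^{1/2}.
\end{equation}

For the lower bound, let $N$ be a continuous martingale bounded in $L^2$ with $N_0=0$. Let $\zeta$ be the first time at which $|N|$ reaches a level $\lambda>0$. Since $N_\zeta^2\le\lambda|N_\zeta|$, we have the classical inequality
$$\P(\la N\ra_\infty\ge\lambda^2)\le\P(\zeta<\infty)+\lambda^{-2}\E[N_\zeta^2]\le2\lambda^{-1}\E[|N_\infty|].$$
We apply it to the increments of $M$ on $[s,s+\tau]$, with $\lambda=c_2\ell\sqrt\tau$. On $F_\ell$, \eqref{c2} gives $\la M\ra_{s+\tau}-\la M\ra_s\ge\lambda^2$ for all $s\in[\theta_\ell,\theta_\ell+\ell^\beta/2]$. Therefore
$$J\ge\frac\lambda2\int_0^T\P\big(\la M\ra_{s+\tau}-\la M\ra_s\ge\lambda^2\big)ds\ge\frac{c_2}4\,\ell^{1+\beta}\sqrt\tau\;\P(F_\ell).$$
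Together with~\eqref{upper}, this gives $\P(F_\ell)\le C\ell^{\frac1{2\alpha}-\frac12-\beta}=C\ell^\beta$, which is~\eqref{double}.

\emph{Step 3: conclusion.} Let $C$ be the constant in~\eqref{double}. Choose $j_0$ such that $2^{-j_0}\le\ell_0$ and $\sum_{j>j_0}2^{-j\beta}\le\frac T2\wedge\frac1{2C}$, and let $n>j_0$. With probability at least $1/2$, none of the events $F_{2^{-j}}$, $j_0<j\le n$, occurs. In that case, starting from $\theta_{2^{-n}}=0$, a descending induction gives $\theta_{2^{-j}}\le\sum_{i>j}2^{-i\beta}\le T/2$ for $j_0\le j\le n$. By~\eqref{c2},
\begin{equation}\label{escape}
\P\big(X^1_T\ge c_22^{-j_0}\big)\ge1/2.
\end{equation}
As $n\to\infty$, the inputs are tight by Lemma~\ref{lem_mom}. Since $\cS$ is continuous, the argument of Subsection~\ref{Sub_proof} shows that a subsequence of our solutions converges in law to a solution starting from~$0$. The event in~\eqref{escape} is closed, so the limit also satisfies~\eqref{escape}.
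\end{proof}

\begin{remark}
For $G\equiv1$, the same equation has only the zero solution, by Tanaka's theorem. The failure of uniqueness is thus due to the kernel. It cannot occur in dimension one, where $\sC$ is an interval. We do not know whether \eqref{Tr} can be dropped in dimension two.
\end{remark}

\appendix
\section{Technical proofs of Sections~\ref{Sec_sko} and~\ref{Sec_SVE}}\label{App}

\begin{proof}[Proof of Lemma~\ref{lem_ker}]
The bounds (G2) extend to every bounded subinterval of $(0,\infty)$.

(1) The upper bound follows from $r(t)\int_0^tG\le(G*r)(t)=1$. For $\lambda\ge1$ we have $\hat G(\lambda)\le C\lambda^{-\alpha}$. So, for $\theta\in(0,1)$,
$$c\lambda^\alpha\le\frac1{\hat G(\lambda)}=\lambda\hat r(\lambda)\le\lambda\int_0^{\theta/\lambda}r(z)dz+r(\theta/\lambda)\le C\theta^{1-\alpha}\lambda^\alpha+r(\theta/\lambda).$$
Taking $\theta$ small gives the lower bound near zero. It extends to bounded intervals because $r$ is positive and nonincreasing.

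(2) Let $\zeta=1+i\xi$ and $\Phi=1/\hat G(\zeta)=\zeta\hat r(\zeta)=\int(1-e^{-\zeta z})\nu(dz)$. By (1),
$$|\Phi|\le\int(2\wedge|\zeta|z)\,\nu(dz)=|\zeta|\int_0^{2/|\zeta|}r(z)dz\le C|\zeta|^\alpha.$$
By (1) again, the interval $(\theta/|\zeta|,1/|\zeta|]$ has $\nu$-measure at least $c|\zeta|^\alpha$, for a small fixed $\theta$. The function $\operatorname{Re}(1-e^{-\zeta z})=1-e^{-z}\cos(\xi z)$ is nonnegative. On this interval, it is bounded below by a positive constant depending only on $\theta$. Hence $\operatorname{Re}\Phi\ge c|\zeta|^\alpha$, and $\operatorname{Re}\hat G(\zeta)=\operatorname{Re}\Phi/|\Phi|^2\ge c|\zeta|^{-\alpha}$.

(3) Let $\gamma=1-\alpha+\eta$. We have $\int(z\wedge h)^\gamma g(dz)=\gamma\int_0^hz^{\gamma-1}G(z)dz\le Ch^\eta$. By Fubini's theorem,
\begin{align*}
\int_{t-h}^tG(t-s)|\mu|(ds)&=\int|\mu|([t-(z\wedge h),t])\,g(dz),\\
\int_{-\infty}^t(G(t-s)-G(t+h-s))|\mu|(ds)&=\int_{z<\infty}|\mu|([t-z,t-(z-h)^+])\,g(dz).
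\end{align*}
Both intervals have length $z\wedge h$, so both expressions are at most $C\Theta h^\eta$. Adding the first one at time $t+h$ to the second one bounds $|G*\mu(t+h)-G*\mu(t)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_mom}]
We may set the integrands to zero after time $t$ and work on $[0,T]$. Let $1/q=1/2-1/p$. Since $G$ is nonincreasing and $(u-v)^q\le u^q-v^q$ for $u\ge v\ge0$, we have
$$\|G(\cdot+h)-G\|_{L^q(\R)}\le\Big(2\int_0^hG(s)^qds\Big)^{1/q}\le Ch^{H-1/p}.$$
The Burkholder--Davis--Gundy and H\"older inequalities then give
$$\E\big[|Z_{u+h}-Z_u|^p\big]\le Ch^{Hp-1}\int_0^t\E\big[|b_s|^p+|\sigma_s|^p\big]ds.$$
Since $Z_0=0$ and $\eta<H-2/p$, Kolmogorov's continuity criterion gives the result.
\end{proof}

\end{document}
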